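\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}
\title{McFarland difference sets with $q=2^f$ and their Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the determination of the abelian groups that contain a McFarland difference set under the self-conjugacy condition. The open case was $q=2^f\ge 8$ and $d\ge 2$. We show that in this case a difference set exists if and only if either the group has an elementary abelian subgroup of order $q^{d+1}$, or $q=8$ and the Sylow $2$-subgroup is $\Z_4^2\times\Z_2^{3d}$. In the latter groups we construct difference sets for every $d\ge2$, with no self-conjugacy assumption, by representing transversals as graphs of quadratic maps. The nonexistence proof uses root lattices, and the exception at $q=8$ comes from $E_8$.
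\end{abstract}
\maketitle

\section{Introduction}\label{se_introduction}

Let $G$ be an abelian group of order $v$. A $k$-subset $D$ of $G$ is a \emph{$(v,k,\lambda)$-difference set} if each nonzero element of $G$ is a difference of two elements of $D$ in exactly $\lambda$ ways. We write $G^*$ for the character group of $G$ and put $\chi(D)=\sum_{g\in D}\chi(g)$. When $k(k-1)=\lambda(v-1)$, the definition is equivalent to $|\chi(D)|^2=k-\lambda$ for all nontrivial $\chi\in G^*$. Background can be found in \cite[Chapter VI]{BJL}.

Let $q=p^f$ be a prime power, let $d\ge1$ and put $r=1+q+\dots+q^d$. A \emph{McFarland difference set} is a difference set with parameters
\begin{equation}\label{eq:parameters}
 v=q^{d+1}(r+1),\qquad k=q^dr,\qquad \lambda=q^{d-1}(r-1),
\end{equation}
so that $k-\lambda=q^{2d}$. By the work of McFarland \cite{McFarland} and Dillon \cite{Dillon}, one exists whenever $G$ has an elementary abelian subgroup $E$ of order $q^{d+1}$. To get it, identify $E$ with $\F_q^{d+1}$, translate its $r$ hyperplanes into $r$ different cosets of $E$, and take the union.

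Which other abelian groups contain such a difference set? This question has been studied mainly under the \emph{self-conjugacy condition}, which asks that some power of $p$ be congruent to $-1$ modulo the $p'$-part of the exponent of $G$. By a result of Turyn \cite{Turyn}, the condition implies the \emph{character divisibility property}
\begin{equation}\label{eq:divisibility}
 \chi(D)/q^d\text{ is an algebraic integer for all }\chi\in G^*.
\end{equation}
The sets of McFarland and Dillon always satisfy \eqref{eq:divisibility}, because they are unions of cosets of subgroups of order $q^d$. The following is known.

\begin{theorem}\label{th_known}
Let $G$ be an abelian group of order $q^{d+1}(r+1)$ which satisfies the self-conjugacy condition, and let $P$ be its Sylow $p$-subgroup.
\begin{itemize}
\item \cite{MS95} For odd $q$, there is a McFarland difference set in $G$ if and only if $P$ is elementary abelian.
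\item \cite{Kraemer,Turyn} For $q=2$, there is one if and only if $\exp P\le 2^{d+2}$.
\item \cite{DJ97,MS95} For $q=4$, there is one if and only if $\exp P\le4$.
\item \cite{MS97} For even $q\ge8$, there is none unless $\exp P\le 4$.
\item \cite{ACP} For even $q\ge 8$ and $d=1$, there is one if and only if $P$ has an elementary abelian subgroup of order $q^2$.
\end{itemize}
\end{theorem}

The construction of Davis and Jedwab for $q=4$ extends an example of Arasu and Sehgal \cite{AS} and meets the exponent bound of Ma and Schmidt. For even $q\ge8$, the papers \cite{DJ97,MS97} leave open all groups with $P\cong\Z_4^\alpha\times\Z_2^\beta$ and $\alpha\ge2$. Arasu, Chen and Pott \cite{ACP} excluded these groups for $d=1$. As far as we know, for $d\ge2$ none of them has been shown to contain a McFarland difference set, and the exponent bound has remained the best general restriction. We settle this remaining case.

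\begin{theorem}\label{th_main}
Let $q=2^f\ge8$ and $d\ge1$. Let $G$ be an abelian group of order $q^{d+1}(r+1)$ with Sylow $2$-subgroup $P$. Then $G$ contains a McFarland difference set satisfying \eqref{eq:divisibility} if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item $P$ has an elementary abelian subgroup of order $q^{d+1}$;
\item $q=8$, $d\ge2$ and $P\cong\Z_4^2\times\Z_2^{3d}$.
\end{enumerate}
In particular, under the self-conjugacy condition, $G$ contains a McFarland difference set if and only if {\rm(a)} or {\rm(b)} holds.
\end{theorem}

The group $P$ in (b) has rank $3d+2$, so it does not satisfy (a). Hence the theorem of \cite{ACP} does not extend to any $d\ge2$ when $q=8$, while it extends to all $d$ when $q\ge16$.

Our construction uses the method by which Zhou \cite{Zhou} describes $(2^n,2^n,2^n,1)$-relative difference sets. He writes a transversal of $2\Z_4^n$ in $\Z_4^n$ as the graph of a map $h$ on $\F_2^n$, and attaches to it the product $h(x+y)+h(x)+h(y)+x\odot y$, in which $\odot$ records the carries of addition modulo $4$. Relative difference sets then correspond to products that are nonsingular. We use the same representation for a product all of whose components have corank one.

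In Section \ref{se_blocks} we reduce the problem to the Sylow $2$-subgroup. Section \ref{se_construction} contains the construction for case (b). In Section \ref{se_lattices} we describe the possible pieces of a difference set by means of root lattices, and in Section \ref{se_nonexistence} we deduce that no further groups occur. The proofs do not depend on Theorem \ref{th_known}.

\section{Decomposition of $D$}\label{se_blocks}

From now on $q=2^f\ge8$, and we put
$$m=q^d,\qquad t=(r-1)/2.$$
As $r+1\equiv2\pmod 4$, we have $G=P\times K$, where $|P|=2qm$ and $|K|=t+1$ is odd. Let $\zeta$ be a root of unity of order $\exp P$. Then $\mu=\langle\zeta\rangle$ is the group of all roots of unity in $\Q(\zeta)$.

The next lemma is a known reduction; compare \cite{MS97} and the covering extended building sets of \cite{DJ97}. We include the short proof.

\begin{lemma}\label{le:blocks}
The group $G$ contains a McFarland difference set satisfying \eqref{eq:divisibility} if and only if there are subsets $B_0,\dots,B_t$ of $P$ such that
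\begin{enumerate}[\rm(i)]
\item $|B_0|=m$ and $|B_1|=\dots=|B_t|=2m$;
\item for each nontrivial $\chi\in P^*$, exactly one of the sums $\chi(B_j)$ is nonzero, and it lies in $m\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K=\{g_0,\dots,g_t\}$ and $D=\bigcup_j B_j\times\{g_j\}$. For $\chi\in P^*$ and $\theta\in K^*$,
\begin{equation}\label{eq:split}
 (\chi\theta)(D)=\sum_{j=0}^t\chi(B_j)\theta(g_j).
\end{equation}
Assume (i) and (ii). Then $|D|=mr$. The sum \eqref{eq:split} has a single nonzero term if $\chi\ne1$, and it equals $-m\theta(g_0)$ if $\chi=1$ and $\theta\neq1$. In both cases it is $m$ times a root of unity, as required.

Conversely, let $D$ be a McFarland difference set satisfying \eqref{eq:divisibility}. Fourier inversion on $K$ shows that $|K|\chi(B_j)/m$ is an algebraic integer. Since $|K|$ is odd, so is $\chi(B_j)/m$. For $\chi\ne1$, Parseval's identity gives $\sum_j|\chi(B_j)/m|^2=1$, and the same holds for the Galois conjugates of $\chi$. By Kronecker's theorem, each $\chi(B_j)/m$ is zero or a root of unity. This proves (ii).

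For $\chi=1$, the integers $b_j=|B_j|/m$ satisfy
$$\sum_j b_j=r=2t+1,\qquad \sum_j b_j^2=\frac{r^2+t}{t+1}=4t+1.$$
Hence $\sum_j(b_j-2)=-1$ and $\sum_j(b_j-2)^2=1$. After renumbering we get (i).
\end{proof}

We call $B\subseteq P$ a \emph{block} if $|B|=2m$ and $\chi(B)\in m\mu\cup\{0\}$ for all $\chi\ne1$. The \emph{spectrum} of a subset $B$ of $P$ is
$$\Sigma(B)=\{\chi\in P^*:\chi\ne1,\ \chi(B)\ne0\}.$$
By Parseval's identity, the spectrum of a block has $4q-4$ elements. In the situation of Lemma \ref{le:blocks}, it also shows that $X_0=\Sigma(B_0)\cup\{1\}$ has $2q$ elements. These are precisely the characters that are constant on $B_0$, so $X_0$ is a subgroup. Thus we have a partition
\begin{equation}\label{eq:partition}
 P^*=X_0\sqcup\Sigma(B_1)\sqcup\dots\sqcup\Sigma(B_t).
\end{equation}

\section{Construction for $q=8$}\label{se_construction}

Following \cite{Zhou}, we write the elements of $Q=\Z_4^2\times\Z_2^2$ as
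$$\lfloor x,z\rfloor=(x_1+2z_1,\ x_2+2z_2,\ x_3,\ z_3),\qquad x,z\in\F_2^3,$$
where in the first two coordinates the elements of $\F_2$ are read as the integers $0$ and $1$. The addition becomes
$$\lfloor x,z\rfloor+\lfloor a,b\rfloor=\lfloor x+a,\ z+b+x\odot a\rfloor,\qquad x\odot a=(x_1a_1,x_2a_2,0).$$
The transversals of the subgroup $N=\{\lfloor0,z\rfloor:z\in\F_2^3\}$ are the graphs of the maps $\F_2^3\to\F_2^3$. For $\tau\in\F_2$ we take $T_\tau=\{\lfloor x,h_\tau(x)\rfloor:x\in\F_2^3\}$, where
$$h_\tau(x)=(x_1x_3,\ x_2x_3,\ x_1x_2)+\tau C(x),\qquad C(x)=(x_1+x_2,\ x_1,\ x_1+x_2+x_3).$$
As $C$ is linear, the product
$$x*a=h_\tau(x+a)+h_\tau(x)+h_\tau(a)+x\odot a$$
is the same for both values of $\tau$. For $\ell\in\F_2^3$, its component $\ell\cdot(x*a)$ is the bilinear form with matrix
$$M_\ell=\begin{pmatrix}\ell_1&\ell_3&\ell_1\\ \ell_3&\ell_2&\ell_2\\ \ell_1&\ell_2&0\end{pmatrix}.$$

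\begin{lemma}\label{le:pair}
Let $\chi\in Q^*$ be nontrivial on $N$. Then one of $\chi(T_0)$ and $\chi(T_1)$ is zero, and the other lies in $\{\pm4,\pm4i\}$.
\end{lemma}
\begin{proof}
We have $\chi(\lfloor0,z\rfloor)=(-1)^{\ell\cdot z}$ for some $\ell\ne0$. Put
$$\rho=(\ell_2,\ \ell_1,\ \ell_3+\ell_1\ell_2)\ne0 .$$
Then $M_\ell\rho=0$, and the coordinates of $\rho$ are the principal $2\times2$ minors of $M_\ell$. Therefore the kernel of $M_\ell$ is $\{0,\rho\}$.

Let $w_\tau(x)=\chi(\lfloor x,h_\tau(x)\rfloor)$. The addition rule gives
$$w_\tau(x+a)=w_\tau(x)w_\tau(a)(-1)^{\ell\cdot(x*a)}.$$
Taking $x=a=\rho$, we see that $w_\tau(\rho)=\pm1$. Moreover,
$$|\chi(T_\tau)|^2=\sum_{a}w_\tau(a)\sum_x(-1)^{\ell\cdot(x*a)}=8\bigl(1+w_\tau(\rho)\bigr).$$
Finally,
\begin{align*}
\ell\cdot C(\rho)&=\ell_1(\ell_1+\ell_2)+\ell_2+\ell_3(\ell_1+\ell_2+\ell_3+\ell_1\ell_2)\\
&=1+(1+\ell_1)(1+\ell_2)(1+\ell_3)=1,
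\end{align*}
so $w_1(\rho)=-w_0(\rho)$. Thus one of the two sums is zero and the other is a Gaussian integer of norm $16$.
\end{proof}

\begin{theorem}\label{th_construction}
Let $q=8$ and $d\ge2$. For every abelian group $K$ of order $(r+1)/2$, the group $\Z_4^2\times\Z_2^{3d}\times K$ contains a McFarland difference set satisfying \eqref{eq:divisibility}.
\end{theorem}
\begin{proof}
Let $F$ be the field of order $2^{3d-2}=m/4$, and let $\Tr:F\to\F_2$ be the trace. Then $P=Q\times F$ is isomorphic to $\Z_4^2\times\Z_2^{3d}$. We regard $N$ as a subgroup of $P$, and we construct the sets of Lemma \ref{le:blocks} in two families.

Since $3d-2\ge3$, there is a surjective $\F_2$-linear map $\pi:F\to\F_2^3$. The first family consists of the $m/2$ sets
$$B_{\tau,u}=\{(\lfloor x,\,h_\tau(x)+\pi(uy)\rfloor,\,y):x\in\F_2^3,\ y\in F\},\qquad\tau\in\F_2,\ u\in F.$$
Each of them is a transversal of $N$ in $P$ and has size $2m$.

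The quotient $P/N$ is elementary abelian of order $2m$, and we identify it with $\F_2\times\F_8^d$. The number of hyperplanes of $\F_8^d$ is $r-m$, which is odd. Call them $H_0,H_1,\dots,H_{2s}$. The second family consists of the preimages in $P$ of
$$\{0\}\times H_0\quad\text{and}\quad(\{0\}\times H_{2j-1})\cup(\{1\}\times H_{2j}),\quad 1\le j\le s.$$
The first preimage has size $m$ and the others have size $2m$. Altogether there are $m/2+s+1=t+1$ sets, so (i) of Lemma \ref{le:blocks} holds.

To check (ii), first take a character of $P$ which is nontrivial on $N$. Its sum over any set of the second family is zero. It has the form $(g,y)\mapsto\chi(g)(-1)^{\Tr(cy)}$, with $\chi$ and $\ell$ as in the proof of Lemma \ref{le:pair}. As $\pi$ is onto, there is $c_\ell\in F\setminus\{0\}$ with $\ell\cdot\pi(y)=\Tr(c_\ell y)$ for all $y$. The sum of the character over $B_{\tau,u}$ is
$$\chi(T_\tau)\sum_{y\in F}(-1)^{\Tr((c_\ell u+c)y)}.$$
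By Lemma \ref{le:pair}, this is nonzero for exactly one pair $(\tau,u)$, and then it is $\pm m$ or $\pm mi$.

Next take a nontrivial character of $P/N$. Its sum over any transversal $B_{\tau,u}$ is zero. If it is nontrivial on $\F_8^d$, then it is trivial on exactly one hyperplane, so its sum is $\pm m$ over one set of the second family and zero over the rest. If it is trivial on $\F_8^d$, then its sum is $m$ over the preimage of $\{0\}\times H_0$ and zero over the rest.
\end{proof}

\begin{remark}
In the terminology of \cite{DJ97}, the pair $\{T_0,T_1\}$ is an $(8,4,2)$ building set relative to $N$. We believe that a building set with these parameters also underlies the $(16,8,16,2)$-relative difference sets of Davis and Jedwab \cite{DJ99}, and we claim no novelty for its existence. Adding the term $\pi(uy)$ is the usual Maiorana--McFarland device, and the two families are joined as in the recursion of \cite{DJ97}. The point here is that the series can begin at $d=2$, although by \cite{ACP} it has no member with $d=1$.
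\end{remark}

\section{Root lattices of blocks}\label{se_lattices}

The characters of $P$, restricted to a block and suitably scaled, are vectors of norm $2$ with integral inner products. This lets us use root systems, in the way that Cameron, Goethals, Seidel and Shult \cite{CGSS} did for graphs with least eigenvalue $-2$.

\begin{theorem}\label{th_block}
Every block $B$ satisfies one of the following.
\begin{enumerate}[\rm(1)]
\item There are subgroups $X_1,X_2$ of $P^*$ of order $2q$ and a character $\psi\in X_1\cap X_2$ of order $2$ such that
$$\Sigma(B)=(X_1\setminus\langle\psi\rangle)\sqcup(X_2\setminus\langle\psi\rangle).$$
Moreover, $B$ is a union of two cosets of subgroups of order $m$.
\item We have $q=8$. The spectrum $\Sigma(B)$ generates a group of order at most $64$ and exponent at most $4$, and it contains at least four characters of order $2$.
\end{enumerate}
\end{theorem}

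We use the following standard facts; see \cite[Chapter 4]{CS}. A positive definite integral lattice generated by vectors of norm $2$ is an orthogonal sum of lattices $A_n$ $(n\ge1)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$ and $E_8$, and each vector of norm $2$ lies in one summand. In terms of orthonormal vectors $e_a$, the vectors of norm $2$ are the $e_a-e_b$ in $A_n\subset\Z^{n+1}$ and the $\pm e_a\pm e_b$ in $D_n\subset\Z^n$, where $a\ne b$. There are $240$ of them in $E_8$. For $n\ge5$, every isometry of $D_n$ permutes the vectors $\pm e_a$.

Fix a block $B$ and write $\Sigma=\Sigma(B)$. Let $T:\Q(\zeta)\to\Q$ be the trace divided by the degree. Since the order of $\zeta$ is a power of $2$, we have $T(\pm1)=\pm1$ and $T(u)=0$ for all other $u\in\mu$. On the rational vector space of functions $B\to\Q(\zeta)$, define
$$(\varphi,\varphi')=T\Bigl(\frac1m\sum_{g\in B}\varphi(g)\overline{\varphi'(g)}\Bigr).$$
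This form is symmetric and positive definite. The abelian $2$-group $\Gamma=\{u\chi:u\in\mu,\ \chi\in P^*\}\cong\mu\times P^*$ acts by pointwise multiplication and preserves the form. For the constant function $\one$ and $\gamma=u\chi$, we have $(\gamma\one,\one)=T(u\chi(B)/m)$. Hence
\begin{equation}\label{eq:products}
(\gamma\one,\one)=\begin{cases}\pm2,&\gamma=\pm1,\\ \pm1,&\gamma\in\pm A,\\ 0,&\text{otherwise,}\end{cases}
\qquad\text{where}\quad A=\Bigl\{\frac{\overline{\chi(B)}}{m}\,\chi:\chi\in\Sigma\Bigr\}.
\end{equation}
The projection $\Gamma\to P^*$ maps $A$ bijectively onto $\Sigma$. Let $Y$ be the subgroup of $\Gamma$ generated by $A$ and $-1$, and let $R=Y\one$. By \eqref{eq:products}, $Y$ acts regularly on $R$. Let $L$ be the lattice generated by $R$, let $V$ be its rational span, and let $n=\dim V$.

\begin{lemma}\label{le:type}
We have $|Y|=2qn$ and
\begin{equation}\label{eq:frame}
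\sum_{w\in R}(w,\varphi)\,w=4q\,\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
Furthermore, either $L\cong D_n$ with $n\ge4$, or $q=8$ and $L\cong E_8$.
\end{lemma}
\begin{proof}
For $g\in B$, Fourier inversion gives $\sum_{\chi\in P^*}\overline{\chi(B)}\chi(g)=|P|=2qm$. Dividing by $m$, we get
$$2\cdot\one+\sum_{\gamma\in A}\gamma\one=2q\cdot\one .$$
By \eqref{eq:products}, twice this equation is \eqref{eq:frame} for $\varphi=\one$. The action of $Y$ and linearity give \eqref{eq:frame} in general. Taking traces, we obtain $2|Y|=4qn$. In particular, $n$ is a power of $2$.

The lattice $L$ is integral and generated by vectors of norm $2$. Since $A$ and $-1$ generate $Y$, any two vectors of $R$ are joined by a chain in $R$ whose consecutive members are not orthogonal. Hence $L$ has only one summand.

Suppose that $L\cong A_n$. In the coordinates of $\Z^{n+1}$, equation \eqref{eq:frame} reads
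$$\sum_{w\in R}ww^{\mathsf T}=4q\Bigl(I-\frac{1}{n+1}J\Bigr),$$
where $J$ is the all-one matrix. The off-diagonal entries on the left are $0$ or $-2$. Thus $n=2q-1$, which is not a power of $2$. The lattices $E_6$ and $E_7$ are also excluded by their ranks. If $L\cong E_8$, then $16q=|R|\le240$, so $q=8$.
\end{proof}

\begin{lemma}\label{le:Dn}
If $L\cong D_n$, then {\rm(1)} of Theorem \ref{th_block} holds.
\end{lemma}
\begin{proof}
Choose the orthonormal basis $e_1,\dots,e_n$ of $V$ so that $\one=e_1+e_2$. By \eqref{eq:frame}, for each $a$ there are exactly $2q$ vectors $w\in R$ with $(w,e_a)=1$. This forces $2(n-1)\ge2q$, so $n\ge9$ and $Y$ permutes the vectors $\pm e_a$.

Let $Y_1$ and $Y_2$ be the stabilizers of $e_1$ and $e_2$. They intersect trivially, as $Y$ is regular on $R$. We have $(y\one,e_1)=1$ if and only if $ye_1=e_1$ or $ye_2=e_1$. If $e_1$ and $e_2$ were in the same orbit of the abelian group $Y$, then $Y_1=Y_2=\{1\}$, and there would be only two such $y$ instead of $2q$. So the orbits differ, and
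$$Y_a=\{y\in Y:(y\one,e_a)=1\},\qquad|Y_a|=2q\qquad(a=1,2).$$

An element $y$ lies in $A$ exactly when one of $(y\one,e_1)$ and $(y\one,e_2)$ is $1$ and the other is $0$. Therefore
$$A=(Y_1\setminus Y_1')\sqcup(Y_2\setminus Y_2'),$$
where $Y_1'=\{y\in Y_1:ye_2=\pm e_2\}$ and $Y_2'=\{y\in Y_2:ye_1=\pm e_1\}$. These two groups have order at most $2$, and $|A|=4q-4$ shows that both have order $2$. If $Y_1'=\{1,y_0\}$, then $Y_2'=\{1,-y_0\}$.

A scalar $u\ne1$ in $\mu$ fixes no nonzero function, so the projection $\Gamma\to P^*$ is injective on $Y_1$ and on $Y_2$. The images $X_1$, $X_2$ and $\psi$ of $Y_1$, $Y_2$ and $y_0$ give the required description of $\Sigma$.

Finally, for $a=1,2$ the function $e_a$ is fixed by $Y_a$. So it vanishes outside $\{g\in P:y(g)=1\text{ for all }y\in Y_a\}$, which is a coset of the annihilator of $X_a$ and has size $m$. As $e_1+e_2=\one$ and $|B|=2m$, the block $B$ is the union of these two cosets.
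\end{proof}

\begin{lemma}\label{le:E8}
If $L\cong E_8$, then {\rm(2)} of Theorem \ref{th_block} holds.
\end{lemma}
\begin{proof}
Here $q=8$ and $|Y|=128$. The group generated by $\Sigma$ is the image of $Y$ in $P^*$. It has order at most $64$, because $-1\in Y$. By \eqref{eq:frame} and the commutativity of $Y$, the trace of $y\in Y$ on $V$ is
\begin{equation}\label{eq:trace}
\tr y=\frac1{32}\sum_{w\in R}(yw,w)=4\,(y\one,\one).
\end{equation}

Decompose $V$ into irreducible rational representations $V_j$ of $Y$. On $V_j$ the group acts through a cyclic quotient of order $2^{\kappa_j}$. We have $\kappa_j\ge1$ since $-1\in Y$, and $\dim V_j=2^{\kappa_j-1}$. The action on $V$ is faithful, so
$$\sum_j2^{\kappa_j-1}=8,\qquad\sum_j\kappa_j\ge7.$$
Suppose that some $\kappa_j\ge3$. Then exactly one $\kappa_j$ equals $3$, the others are $1$ or $2$, and their total is $7$. Hence $Y$ is the full direct product of these cyclic quotients. So it contains an element that acts as a generator on one summand with $\kappa_j\le2$ and trivially on all other summands. This element has trace $6$, contrary to \eqref{eq:trace}. Thus every $V_j$ has dimension $1$ or $2$, and $\exp Y\le4$.

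Let $\nu$ be the number of characters of order $2$ in $\Sigma$, and let $Z=\{y\in Y:y^2=1\}$. For $\theta\in Z^*$, let $n_\theta$ be the multiplicity of $\theta$ in $V$, so that $\sum_\theta n_\theta=8$. By \eqref{eq:products} and \eqref{eq:trace},
\begin{equation}\label{eq:nu}
16\,(8+2\nu)\ge\sum_{y\in Z}(\tr y)^2=|Z|\sum_\theta n_\theta^2 .
\end{equation}
It suffices to show that the right-hand side is at least $256$. This is clear if $|Z|\ge32$. Otherwise $Y\cong\Z_4^3\times\Z_2$, so $|Z|=16$ and the squares of $Y$ form a subgroup of index $2$ in $Z$. On each two-dimensional summand, $Z$ acts by the scalars $\pm1$. The one-dimensional summands are even in number, and they all afford the same character of $Z$, namely the nontrivial one that is trivial on the squares. Hence every $n_\theta$ is even, and $\sum_\theta n_\theta^2\ge16$. Now \eqref{eq:nu} gives $\nu\ge4$.
\end{proof}

Lemmas \ref{le:type}, \ref{le:Dn} and \ref{le:E8} together prove Theorem \ref{th_block}.

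\section{Nonexistence in the remaining groups}\label{se_nonexistence}

Assume that $G$ contains a McFarland difference set satisfying \eqref{eq:divisibility}, and let $B_0,\dots,B_t$ be as in Lemma \ref{le:blocks}. We call a block \emph{ordinary} if it satisfies (1) of Theorem \ref{th_block}, and \emph{exceptional} otherwise. By splitting the spectrum of each ordinary block in two, we refine \eqref{eq:partition} to a partition of $P^*$ with three kinds of \emph{parts}:
\begin{itemize}
\item the subgroup $X_0$, of order $2q$;
\item \emph{ordinary parts} $X\setminus\langle\psi_X\rangle$, where $X$ is a subgroup of order $2q$ and $\psi_X\in X$ has order $2$;
\item the spectra of the exceptional blocks.
\end{itemize}
For the first two kinds, we refer to $X_0$ or $X$ as the \emph{group} of the part.

Under the self-conjugacy condition, the next lemma is the bound of \cite{MS97}.

\begin{lemma}\label{le:exponent}
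The exponent of $P$ is at most $4$.
\end{lemma}
\begin{proof}
A character of order $8$ does not lie in the spectrum of an exceptional block. Hence it lies in the same part as its square.

Suppose that $\chi$ has order $8$, and let $X$ be the group of its part. If $\theta^4=1$ and $\theta^2\in X$, then $\chi\theta$ has order $8$ and its square is an element of order $4$ in $X$. So $\chi\theta$ is in the same part as $\chi$, and $\theta\in X$. Applying this first to the characters of order $2$ and then to those of order $4$, we find that $X$ contains all of them. Thus at most one of these characters lies outside the part of $\chi$. However, every other part contains at least two of them, which is a contradiction.
\end{proof}

We may now write $P\cong\Z_4^\alpha\times\Z_2^\beta$. Then $P^*$ contains exactly $2^\alpha$ squares, and $\chi^2=1$ has exactly $|P|/2^\alpha$ solutions. Condition (a) of Theorem \ref{th_main} means that $\alpha\le1$. We first recover the result of \cite{ACP}.

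\begin{lemma}\label{le:d=1}
If $d=1$, then all blocks are ordinary and $\alpha\le1$.
\end{lemma}
\begin{proof}
Suppose that $B_1$ is exceptional. Then $q=8$, $|P|=128$ and $t=4$. Since $\Sigma(B_1)$ generates a proper subgroup of $P^*$, there is $g\in P$ of order $2$ with $\chi(g)=1$ for all $\chi\in\Sigma(B_1)$. For every $j$,
$$\sum_{\chi\in P^*}|\chi(B_j)|^2\chi(g)=|P|\cdot|B_j\cap(B_j+g)|\ge0.$$
So the characters with $\chi(g)=-1$ contribute at most half of $\sum_\chi|\chi(B_j)|^2$. Hence at most $8$ of them lie in $X_0$, and at most $16$ lie in each of $\Sigma(B_2)$, $\Sigma(B_3)$ and $\Sigma(B_4)$. This accounts for at most $56$ of the $64$ such characters, contrary to \eqref{eq:partition}.

Thus all blocks are ordinary. As $|P^*|=2q^2$, any two subgroups of order $2q$ intersect nontrivially. For the group $X$ of an ordinary part, this gives $X\cap X_0=\langle\psi_X\rangle$. If $X'$ is the group of another ordinary part, then a nontrivial element of $X\cap X'$ must be $\psi_X$ or $\psi_{X'}$. It therefore lies in $X_0$ and equals both. So all $\psi_X$ are the same character $\psi$.

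The groups of the parts now give nontrivial subgroups of $P^*/\langle\psi\rangle$ which cover it and pairwise intersect trivially. Suppose that one of them contains an element $x$ of order $4$, and take $y$ of order $2$ in another. Then $x$ and $xy$ have the same nontrivial square, so they lie in the same subgroup. This subgroup then contains $y$, which is impossible. Hence $P^*/\langle\psi\rangle$ is elementary abelian and $\alpha\le1$.
\end{proof}

\begin{lemma}\label{le:ordinary}
If $d\ge2$ and all blocks are ordinary, then $\alpha\le1$.
\end{lemma}
\begin{proof}
There are $2t=r-1\ge q^d$ ordinary parts. If the group of such a part has at least four squares, then the part contains at least two squares of $P^*$. Since $4^\alpha\le|P|=2q^{d+1}$ and $q^{d-1}\ge8$, the number of these parts is at most
$$2^{\alpha-1}\le\sqrt{q^{d+1}/2}\le q^d/4 .$$
The group of any other ordinary part has at most two squares, so that part contains at least $q-2$ characters of order $2$. Therefore
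$$\frac{|P|}{2^\alpha}\ge\frac34\,q^d(q-2)>\frac{q^{d+1}}2=\frac{|P|}4,$$
and $\alpha\le1$.
\end{proof}

\begin{lemma}\label{le:q=8}
If $q=8$, then $\alpha\le2$.
\end{lemma}
\begin{proof}
An abelian group of order $16$ and exponent at most $4$ has at least three elements of order $2$. So each ordinary part contains at least two characters of order $2$. Together with (2) of Theorem \ref{th_block}, this shows that each of $\Sigma(B_1),\dots,\Sigma(B_t)$ contains at least four. Also, $X_0$ contains at least four solutions of $\chi^2=1$. By \eqref{eq:partition} we have $|P|=16+28t$, and so
$$\frac{|P|}{2^\alpha}\ge4+4t>\frac{|P|}8 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
In case (a) we use the construction of McFarland and Dillon, and in case (b) we use Theorem \ref{th_construction}.

Conversely, suppose that a difference set exists and that (a) fails. By Lemma \ref{le:exponent}, $P\cong\Z_4^\alpha\times\Z_2^\beta$ with $\alpha\ge2$. Lemma \ref{le:d=1} gives $d\ge2$. By Lemma \ref{le:ordinary} there is an exceptional block, so $q=8$. Then $\alpha=2$ by Lemma \ref{le:q=8}, and $|P|=2^{3d+4}$ gives $\beta=3d$.
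\end{proof}

\begin{example}
Let $q=8$ and $d=2$, so that $(v,k,\lambda)=(37888,4672,576)$ and $G=P\times\Z_{37}$ with $|P|=2^{10}$. The self-conjugacy condition holds, since $2^{18}\equiv-1\pmod{37}$. Theorem \ref{th_known} and the construction of McFarland and Dillon leave the four groups with $P\cong\Z_4^\alpha\times\Z_2^{10-2\alpha}$ and $2\le\alpha\le5$ undecided. By Theorem \ref{th_main}, a difference set exists for $\alpha=2$ and does not exist for $\alpha=3,4,5$.
\end{example}

The set $B_0$ is a coset of the annihilator of $X_0$. Hence Theorem \ref{th_block} also describes the difference sets themselves.

\begin{corollary}
Let $q=2^f\ge16$. Every McFarland difference set in an abelian group that satisfies \eqref{eq:divisibility} is a union of $r$ cosets of subgroups of order $q^d$.
\end{corollary}

Our construction needs no arithmetic hypothesis, but the nonexistence proof uses \eqref{eq:divisibility} in Lemma \ref{le:blocks}. We therefore leave the following question open.

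\begin{problem}
Let $q=2^f\ge8$, and let $G$ be an abelian group for which the self-conjugacy condition fails. Does every McFarland difference set in $G$ satisfy \eqref{eq:divisibility}?
\end{problem}

\end{document}
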